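\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{mytheorem}{Theorem}
\newtheorem{mylemma}{Lemma}
\newtheorem{myprop}{Proposition}
\newtheorem{myfact}{Fact}

\begin{document}
\title{Depth overhead for reliable computation with noisy gates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Circuits whose gates have fan-in at most $k$ and fail independently with a small probability $\eps$ can compute reliably, but in the worst case they must be deeper than noiseless circuits by a constant factor. The best lower bound on this factor has been $1+\Omega(\eps)$, due to Evans and Schulman, while von Neumann's method gives $1+O(1/\log(1/\eps))$. Here this gap is closed: for every $k\ge 2$ the factor is $1+\Theta(1/\log(1/\eps))$. For formulas the leading constant is also found. The overhead for parity is $1+(2\ln b+o(1))/\ln(1/\eps)$, where $b=4$ for $k=2$ and $b=3$ for $k\ge3$, and for $k=2,3$ no function is worse. It is left open whether circuits have the same constant.
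\end{abstract}

\section{Introduction}
\label{sec:intro}
Shrinking a gate or lowering its supply voltage makes it cheaper, and also more likely to give a wrong answer now and then. Such errors can be corrected inside the circuit, but correction takes time. Since error rates are usually tiny, one might hope that the delay is tiny as well.

We study this in von Neumann's model. Gates have fan-in at most $k$, and each gate flips its output independently with probability $\eps$. Time is measured by depth. We ask for the \emph{depth overhead}: the factor by which noise can increase the depth needed to compute a function. We write $\rho(\eps)$ for the overhead of circuits and $\rho^F(\eps)$ for that of formulas.\footnote{Section \ref{sec:def} gives the formal definitions.}

Von Neumann \cite{vN} showed that the overhead is finite for small $\eps$, by alternating computing layers with restoring layers. When $\eps$ is small the restoring layers can be spaced $\Theta(\log(1/\eps))$ apart, which gives $1+O(1/\log(1/\eps))$.\footnote{To our recollection this observation already appears in \cite{P}. We claim no novelty for it, and include the short proof in order to match constants.} Pippenger \cite{P} proved that some overhead is unavoidable: $\rho^F(\eps)\ge \ln k/\ln(k(1-2\eps))$. Feder \cite{F} extended this to circuits. Evans and Schulman \cite{ES99} then improved the bound to
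\begin{equation}
\label{eq:ES}
\rho(\eps)\ge\frac{\ln k}{\ln (k(1-2\eps)^2)}=1+\frac{4\eps}{\ln k}+O(\eps^2).
\end{equation}
Their information inequality has since been refined \cite{PW}, but we know of no improvement of (\ref{eq:ES}); see \cite{S} for a recent account.

Pippenger pointed out that his argument seemed to predict neither the largest tolerable noise nor the ratio by which computation slows down. For formulas, the first quantity was later determined for odd $k$ \cite{HW,ES03} and for $k=2$ \cite{EP,U}. For the second, the bounds $\eps$ and $1/\log(1/\eps)$ have remained exponentially far apart. We show that $1/\log(1/\eps)$ is the truth. Throughout, $k\ge2$ is fixed, and
$$b=4 \text{ if } k=2,\qquad b=3\text{ if } k\ge3 .$$

\begin{mytheorem}
\label{the:formulas}
Consider the least depth of an $\eps$-noisy formula for the parity of $n$ bits, divided by $\log_k n$. As $n\to\infty$, its lower and upper limits are both
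\begin{equation}
\label{eq:sharp}
1+\frac{2\ln b+o(1)}{\ln(1/\eps)},
\end{equation}
where $o(1)$ tends to $0$ with $\eps$. For $k=2$ and $k=3$, the overhead $\rho^F(\eps)$ is also given by (\ref{eq:sharp}).
\end{mytheorem}

\begin{mytheorem}
\label{the:circuits}
There are constants $c_k,C_k>0$ such that for all $0<\eps\le1/2$, every $\eps$-noisy circuit that computes a function of sensitivity $s\ge1$ with bias $\Delta$ has depth at least
\begin{equation}
\label{eq:circ}
\left(1+\frac{c_k}{\ln(1/\eps)}\right)\log_k(\Delta s)-C_k\ln(1/\eps).
\end{equation}
Consequently $\rho(\eps)$ and $\rho^F(\eps)$ are both $1+\Theta(1/\log(1/\eps))$ as $\eps\to0$.
\end{mytheorem}

These theorems go beyond (\ref{eq:ES}) in two ways. (1) They give the correct order of the overhead, for arbitrary gates and arbitrary fan-out. (2) For formulas they give the leading constant. In particular, for 3-input formulas and to first order, nothing beats inserting layers of majority gates. On the other hand, our lower bounds concern functions of large sensitivity, whereas the bound in \cite{ES99} holds for every function that depends on many variables. That bound also remains the better one for large $\eps$.

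Our starting point is Unger's proof of the noise threshold for 2-input formulas \cite{U}. He multiplies the bias of a wire by a bounded potential function of the wire's distribution, and so turns a loss that occurs only on average into a loss at every gate. Boppana \cite{B} had used a related weighting to bound amplification by noiseless formulas. We use a potential to measure how quickly a formula can gather sensitivity, and combine it with the spectral method of Koutsoupias \cite{K}.

\subsection{Outline of the proof}
\label{sec:outline}
Fix an input $x$. For a wire and a variable $x_i$, let $a$ and $a'$ be the probabilities that the wire is $1$ before and after $x_i$ is flipped. We call $|a-a'|$ the bias of the wire for $x_i$. If a formula computes parity, the biases of its output sum to $\Omega(n)$. It is therefore natural to bound the factor by which this sum can grow at one gate.

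This attempt cannot give more than $1+O(\eps)$. A parity gate whose inputs have error $O(\eps)$ really does multiply the sum by $k-O(\eps)$. However, it also multiplies the error by $k$, and after about $\log_k(1/\eps)$ such steps the formula must pay for a correction. We charge for this in advance. Put $q(a)=(a(1-a))^{-\alpha}$, with $\alpha\approx\ln b/\ln(1/\eps)$, and replace the bias by
$$W(a,a')=|a-a'|^\gamma q(a)q(a')$$
for a small constant $\gamma$. A parity gate now gains only a factor $k^{1-2\alpha}$. A correcting gate raises the potential, but only when several of its inputs respond to the same variable, and we show that this duplication pays for the increase. Since $1\le q\le4$, the potential costs only a constant factor in the end.

In a circuit the error probability of a single wire means little, because a later gate may cancel the error. There we average the same trade-off over windows of $O(\log(1/\eps))$ levels. We simulate the circuit by a decision tree, and show that each window lets the tree skip a constant fraction of its queries. If gates are shared, their inputs need to be read only once. If they are not shared, then either some inputs turn out to be irrelevant, or a long parity is randomized by noise and can be replaced by a coin.

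The inequality for one gate is Lemma \ref{lem:gate} in Section \ref{sec:gate}, and Theorem \ref{the:formulas} follows in Section \ref{sec:proof1}. Sections \ref{sec:window} and \ref{sec:proof2} treat circuits. Section \ref{sec:discussion} explains the choice of $q$.

\section{Definitions}
\label{sec:def}
A \emph{circuit} is an acyclic network of gates with one output. Its inputs are variables and constants, and are free of noise. A \emph{gate} computes any Boolean function of at most $k$ bits. In an \emph{$\eps$-noisy} circuit the result of each gate is flipped independently with probability $\eps$, and all wires leaving the gate carry the same noisy value. A \emph{formula} is a circuit in which each gate feeds at most one wire; variables may be used many times. The \emph{depth} is the largest number of gates on a path.

A noisy circuit computes $f$ with \emph{bias} $\Delta>0$ if, whenever $f(x)=1$ and $f(x')=0$, the probability of output $1$ on $x$ exceeds that on $x'$ by at least $\Delta$. Let $D(f)$ be the least depth of a noiseless circuit for $f$, or equivalently of a noiseless formula. Let $D_\eps(f)$ be the least depth of an $\eps$-noisy circuit that errs with probability at most $1/3$ on every input. Then
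$$\rho(\eps)=\lim_{t\to\infty}\ \sup_{f:\,D(f)\ge t}\frac{D_\eps(f)}{D(f)} .$$
The overhead $\rho^F(\eps)\ge\rho(\eps)$ is defined in the same way with noisy formulas.

Two inputs are \emph{neighbors} if they differ in one bit. The \emph{sensitivity graph} of $f$ joins neighbors on which $f$ differs. Its largest degree is the \emph{sensitivity} of $f$. The norm $\lambda(f)$ of its adjacency matrix is the \emph{spectral sensitivity} \cite{K,ABKRT}. For the parity of $n$ bits both equal $n$, and $D(f)=\lceil\log_k n\rceil$.

A function on $[0,1]^m$ is \emph{multi-affine} if it is affine in each variable. For a set $A$ of indices we write $y(A)=\sum_{j\in A}y_j$.

\section{Growth of weighted bias at a noisy gate}
\label{sec:gate}
Fix $0<\eta<1/2$. We use the following constants, which do not depend on $\eps$:
$$\beta=b^{1-\eta},\qquad \mu=\min\{b^{\eta/2},\tfrac{17}{16}\},\qquad \tau=\frac{\eta}{k},\qquad \kappa=\frac1{1024k}.$$
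Since $\mu>1$, we can choose $0<\gamma\le1/2$ with $\kappa^\gamma\ge\mu^{-1/2}$. Put $K=32^{1/\gamma}$.

Write $V(a)=a(1-a)$, and let
$$\alpha=\frac{\ln\beta}{\ln(1/V(\eps))},\qquad \zeta=\frac{2\ln(8kK)}{\ln(1/V(\eps))}.$$
Both tend to $0$ with $\eps$. We assume that $\eps$ is so small that
\begin{equation}
\label{eq:small}
\alpha\le\gamma/4\qquad\text{and}\qquad \tau^{2\alpha}\beta^{-2\zeta}\ge\mu^{-1/2}.
\end{equation}
In particular $\tau^{2\alpha}\ge1/2$.

For $a\in[\eps,1-\eps]$ the \emph{potential function} is
$$q(a)=V(a)^{-\alpha}=\beta^{\ell(a)},\qquad\text{where }\ \ell(a)=\frac{\ln V(a)}{\ln V(\eps)}\in(0,1].$$
Thus $1\le q\le4$, and a wire with error $\eps^{y}$ has $\ell\approx y$. The \emph{weighted bias} is $W(a,a')=|a-a'|^\gamma q(a)q(a')$.

\subsection{Technical Lemmas}
The first proposition limits the amount of error correction that one gate can do. It is the source of the constant $b$.

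\begin{myprop}
\label{prop:split}
Let $J$ be a set of $m$ indices, $2\le m\le k$. Let $Y,Z\in(0,1]$, and let $y_j,z_j\ge0$ for $j\in J$. Suppose that every $A\subseteq J$ satisfies
\begin{equation}
\label{eq:split}
y(A)\ge Y\quad\text{or}\quad z(J\setminus A)\ge Z .
\end{equation}
Then $\sum_{j\in J}\beta^{y_j+z_j}\ge\mu\,\beta^{Y+Z}$.
\end{myprop}
\begin{IEEEproof}
Replace $y_j$ by $\min\{1,y_j/Y\}$, $z_j$ by $\min\{1,z_j/Z\}$, and $Y,Z$ by $1$. This preserves (\ref{eq:split}) and does not increase $y_j-Y$ or $z_j-Z$. So we may assume $Y=Z=1$ and $y_j,z_j\le1$. Put $w_j=y_j+z_j$. We must show that $\sum_j\beta^{w_j-2}\ge\mu$.

If some $w_j=2$, this sum is at least $1+\beta^{-2}\ge17/16$. Assume therefore that all $w_j<2$. We claim that $w(J)\ge3$. The choices $A=J$ and $A=\emptyset$ give $y(J)\ge1$ and $z(J)\ge1$.

Suppose first that some $w_j\ge1$, and let $R=J\setminus\{j\}$. By (\ref{eq:split}), $y_j<1$ implies $z(R)\ge1$, and $z_j<1$ implies $y(R)\ge1$. If both $y_j<1$ and $z_j<1$, then $w(J)\ge w_j+2\ge3$. If $y_j=1$, then $z_j<1$, so $y(J)\ge2$ and again $w(J)\ge3$. The case $z_j=1$ is symmetric.

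Suppose next that all $w_j<1$. Ignore indices with $w_j=0$, and order the others by increasing ratio $y_i/z_i\in[0,\infty]$. Let $j$ be the first index with $\sum_{i\le j}y_i\ge1$. Then $y_j>0$, and (\ref{eq:split}) gives $\sum_{i\ge j}z_i\ge1$. By the ordering this forces $z_j>0$. With $r=y_j/z_j$ we get
$$w(J)+w_j=\sum_{i\le j}w_i+\sum_{i\ge j}w_i\ge\left(1+\frac1r\right)+(1+r)\ge4 .$$
This proves the claim.

By convexity, and since $2-3/m\ge1/2$,
$$\sum_j\beta^{w_j-2}\ge m\beta^{3/m-2}\ge m\,b^{3/m-2}\,b^{\eta/2}.$$
It remains to check that $m\,b^{3/m}\ge b^2$. If $k=2$, then $m=2$, $b=4$, and equality holds. If $b=3$, the left side equals $10.39\ldots$, $9$ and $9.11\ldots$ for $m=2,3,4$, and it increases for $m\ge3\ln3$.
\end{IEEEproof}

In the next two facts $g:[0,1]^m\to[0,1]$ is multi-affine, and $X_1,\dots,X_m$ are independent bits with means $a_1,\dots,a_m\in(0,1)$. Note that $|\partial_jg|\le1$. We also use that a random variable in $[0,1]$ with mean $p$ has variance at most $V(p)$.

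\begin{myfact}
\label{fact:bessel}
$\sum_j(\partial_jg(a))^2\,V(a_j)\le V(g(a))$.
\end{myfact}
\begin{IEEEproof}
The variable $g(X)$ has mean $g(a)$, and its covariance with $X_j$ is $\partial_jg(a)V(a_j)$. Apply Bessel's inequality to the orthogonal variables $X_j-a_j$.
\end{IEEEproof}

\begin{myfact}
\label{fact:corner}
Suppose that $c\ne a$ differs from $a$ only in the coordinates in $A$, and that $|g(a)-g(c)|\ge\theta\sum_{j\in A}|a_j-c_j|$ for some $\theta>0$. Then
$$V(g(a))\ge(\theta/2)^2\prod_{j\in A}V(a_j).$$
\end{myfact}
\begin{IEEEproof}
Let $G$ be the restriction of $g$ in which the coordinates outside $A$ are fixed to those of $a$. Some partial derivative of $G$ has absolute value at least $\theta$ somewhere. It is an average of differences between values of $G$ at corners of $[0,1]^A$. Hence at some corner $G$ differs from $g(a)$ by at least $\theta/2$. The vector $(X_j)_{j\in A}$ equals this corner with probability at least $\prod_{j\in A}V(a_j)$. Now bound the variance of $G((X_j)_{j\in A})$, whose mean is $g(a)$.
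\end{IEEEproof}

We come to the main lemma for formulas. It matters that each weight $t_j$ depends on only one of the two points.

\begin{mylemma}
\label{lem:gate}
Let $m\le k$, and let $g:[0,1]^m\to[\eps,1-\eps]$ be multi-affine. For $a\in[\eps,1-\eps]^m$ put
$$t_j(a)=\tau+\frac{(\partial_jg(a))^2\,V(a_j)}{V(g(a))}.$$
Then $\sum_jt_j(a)\le1+\eta$, and for all $a,a'\in[\eps,1-\eps]^m$
\begin{equation}
\label{eq:gate}
W(g(a),g(a'))\le\sum_{j=1}^m\big(t_j(a)t_j(a')\big)^\alpha\,W(a_j,a'_j).
\end{equation}
\end{mylemma}
\begin{IEEEproof}
The first claim follows from Fact \ref{fact:bessel}. Write $L$ for the left side of (\ref{eq:gate}) and $R_j$ for the $j$-th term on the right. Put $\delta=|g(a)-g(a')|$ and $\delta_j=|a_j-a_j'|$. We may assume $\delta>0$. Since $1\le q\le 4$ and $t_j\ge\tau$,
\begin{equation}
\label{eq:crude}
L\le16\,\delta^\gamma\qquad\text{and}\qquad R_j\ge\delta_j^\gamma/2 .
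\end{equation}
If some $\delta_j\ge K\delta$, then $R_j\ge L$ and we are done. So assume that all $\delta_j<K\delta$. Let $J=\{j:\delta_j\ge\kappa\delta\}$. This set is not empty, because $\delta\le\sum_j\delta_j$. There are two cases.

\textbf{$J$ has one element}, say $J=\{1\}$. Let $\omega=\sum_{j\ne1}\delta_j/\delta\le k\kappa<1$, and put $p=|\partial_1g(a)|$ and $p'=|\partial_1g(a')|$. Move from $a$ to $a'$ one coordinate at a time. Changing coordinate $1$ first gives $(1-\omega)\delta\le p\,\delta_1$, and changing it last gives $(1-\omega)\delta\le p'\delta_1$. In particular $p,p'>0$.

From $t_1(a)\ge p^2V(a_1)/V(g(a))$ we get $q(g(a))\le t_1(a)^\alpha p^{-2\alpha}q(a_1)$, and similarly at $a'$. Hence, by (\ref{eq:small}),
$$(1-\omega)L\le(1-\omega)^\gamma L\le(pp')^{\gamma/2-2\alpha}R_1\le R_1 .$$
The other coordinates pay for the remainder $\omega L$. Indeed, for $j\ne1$, (\ref{eq:crude}) gives
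$$\frac{\delta_j}{\delta}\,L\le16\,\delta_j^\gamma\left(\frac{\delta_j}{\delta}\right)^{1-\gamma}\le16\sqrt\kappa\,\delta_j^\gamma\le R_j .$$
Adding these inequalities proves (\ref{eq:gate}).

\textbf{$J$ has at least two elements.} We apply Proposition \ref{prop:split} with
$$y_j=\ell(a_j)+\zeta,\quad z_j=\ell(a_j')+\zeta,\quad Y=\ell(g(a)),\quad Z=\ell(g(a')).$$
To check (\ref{eq:split}), take $A\subseteq J$. Obtain $c$ from $a$ by giving the coordinates in $A$ their values in $a'$. Obtain $c'$ from $a'$ by giving the coordinates in $J\setminus A$ their values in $a$. Then $c$ and $c'$ agree on $J$, so $|g(c)-g(c')|\le k\kappa\delta\le\delta/2$. Therefore
$$|g(a)-g(c)|\ge\delta/4\qquad\text{or}\qquad|g(a')-g(c')|\ge\delta/4 .$$
In the first case $A\neq\emptyset$, and Fact \ref{fact:corner} applies with $\theta=1/(4kK)$. Taking logarithms gives $Y\le\zeta+\sum_{j\in A}\ell(a_j)\le y(A)$. In the second case we get $Z\le z(J\setminus A)$ in the same way.

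The proposition now yields
$$\beta^{2\zeta}\sum_{j\in J}q(a_j)q(a_j')\ge\mu\,q(g(a))\,q(g(a')).$$
Since $\delta_j\ge\kappa\delta$ on $J$, we conclude that $\sum_{j\in J}R_j\ge\tau^{2\alpha}\kappa^\gamma\beta^{-2\zeta}\mu L$. This is at least $L$, by (\ref{eq:small}) and the choice of $\gamma$.
\end{IEEEproof}

\section{Proof of Theorem \ref{the:formulas}}
\label{sec:proof1}
\begin{IEEEproof}
\textbf{Lower bound.} Let an $\eps$-noisy formula of depth $D\ge1$ compute $f:\{0,1\}^n\to\{0,1\}$ with bias $\Delta$. Fix $\eta$, and assume (\ref{eq:small}). For a gate $G$, let $p_G(x)\in[\eps,1-\eps]$ be the probability that it outputs $1$ on input $x$. Let $M_G$ be the matrix indexed by $\{0,1\}^n$ with
$$M_G(x,x')=W(p_G(x),p_G(x'))$$
if $x,x'$ are neighbors, and with zeros elsewhere. It is symmetric and non-negative.

Let $G_1,\dots,G_m$ be the gates that feed $G$. The other inputs of $G$ are constants and at most $k$ variables. As we have a formula, the outputs of the $G_j$ are independent for fixed $x$. So $p_G(x)=g_x(p_{G_1}(x),\dots,p_{G_m}(x))$ for a multi-affine $g_x$ with values in $[\eps,1-\eps]$. Here $g_x$ depends on $x$ only through the variables that $G$ reads directly. Let $t_j(x)$ be the weights of Lemma \ref{lem:gate} for this function and this point, and let $T_j$ be the diagonal matrix with entries $t_j(x)^\alpha$.

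If two neighbors $x,x'$ differ in a variable that $G$ does not read directly, then $g_x=g_{x'}$ and Lemma \ref{lem:gate} applies. All other entries of $M_G$ are at most $16$. Thus, entry by entry,
$$M_G\le\sum_jT_jM_{G_j}T_j+16P,$$
where $P$ is a sum of at most $k$ permutation matrices. Suppose that all $\|M_{G_j}\|\le B$. For every non-negative unit vector $u$,
$$u^{\mathsf T}M_Gu\le B\sum_xu(x)^2\sum_jt_j(x)^{2\alpha}+16k\le\Gamma B+16k,\qquad \Gamma=k^{1-2\alpha}(1+\eta)^{2\alpha}.$$
The last step uses $\sum_jt_j(x)\le1+\eta$ and the concavity of $t^{2\alpha}$. The norm of a non-negative symmetric matrix is attained at a non-negative vector, so $\|M_G\|\le\Gamma B+16k$. Since $\alpha\le1/8$ we have $\Gamma\ge3/2$. By induction, the matrix of the output gate has norm at most $32k\Gamma^D$.

On each edge of the sensitivity graph, that matrix has an entry of at least $\Delta^\gamma\ge\Delta$. Hence $\Delta\lambda(f)\le32k\Gamma^D$. Moreover $\log_k\Gamma\le1-2\alpha(1-2\eta)$. For non-constant $f$ we obtain
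\begin{equation}
\label{eq:lower}
D\ge\big(1+2\alpha(1-2\eta)\big)\log_k\lambda(f)-\frac{\ln(32k/\Delta)}{\ln(3/2)} .
\end{equation}
As $\eps\to0$ we have $\alpha\ln(1/\eps)\to(1-\eta)\ln b$. Since $\eta$ is arbitrary and parity has $\lambda(f)=n$, this proves the lower bound in (\ref{eq:sharp}), for parity and hence for $\rho^F(\eps)$.

\textbf{Upper bound for all functions.} Let $h=\lfloor\log_k(1/(10\sqrt\eps))\rfloor$. Cut an optimal noiseless formula for $f$ into blocks of at most $h$ layers. Suppose that the inputs of a block have error at most $4\eps$. A block has at most $k^h$ inputs and at most $k^h$ gates, so its output has error at most $p=5k^h\eps\le\sqrt\eps/2$.

If $k\ge3$, take the majority of three independent copies of this output. Its error is at most $\eps+3p^2\le4\eps$. If $k=2$, take $(y_1\wedge y_2)\vee(y_3\wedge y_4)$ of four independent copies. Its error is at most $3\eps+4p^2\le4\eps$. Doing this after every block gives a formula of error at most $4\eps$ and depth at most $D(f)+r\lceil D(f)/h\rceil$, where $r=1$ for $k\ge3$ and $r=2$ for $k=2$. Therefore
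\begin{equation}
\label{eq:upper}
\rho^F(\eps)\le1+\frac rh=1+\frac{2r\ln k+o(1)}{\ln(1/\eps)} .
\end{equation}
For $k=2$ and $k=3$ we have $r\ln k=\ln b$, and the proof is complete.

\textbf{Upper bound for parity when $k\ge4$.} A majority of three leaves $k-3$ inputs of the gate unused. We fill them with further parities. Fix $j\ge1$, put $C=2k^j$, and let $h$ be the largest integer with $3((C+1)k^{h+j}\eps)^2\le\eps$. Then $h+j=\frac12\log_k(1/\eps)-O_{k,j}(1)$, and $h>0$ for small $\eps$.

Suppose that $F$ computes the parity of $n$ bits with depth $D$ and error at most $C\eps$. Let $F_i$ be a tree of parity gates with $i$ layers, placed on $k^i$ copies of $F$ with disjoint variables. Its error is at most $(C+1)k^i\eps$. Let $H_0$ be the constant $0$. For $0\le i<j$, let $H_{i+1}$ have a top gate that computes
$$\mathrm{MAJ}(y_1,y_2,y_3)\oplus y_4\oplus\dots\oplus y_k .$$
Here $y_1,y_2,y_3$ are independent copies of $F_{h+i}$ on the same variables, and $y_4,\dots,y_k$ are copies of $H_i$, each on new variables.

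The depth of $H_i$ is at most $D+h+i$. It computes the parity of $nk^hN_i$ bits, where $N_0=0$ and $N_{i+1}=k^i+(k-3)N_i$. Its error $e_i$ satisfies $e_{i+1}\le2\eps+(k-3)e_i$. Hence $N_j=(k^j-(k-3)^j)/3$ and $e_j\le C\eps$.

So we can repeat the construction with $H_j$ in place of $F$, starting from a single variable. Each round adds at most $h+j$ to the depth. It multiplies the number of variables by $k^{h+j}/b_j$, where $b_j=3/(1-(1-3/k)^j)$. Surplus variables can be set to $0$. The upper limit in the theorem is therefore at most
$$\left(1-\frac{\log_kb_j}{h+j}\right)^{-1}=1+\frac{2\ln b_j+o(1)}{\ln(1/\eps)} .$$
Finally, $b_j\to3$ as $j\to\infty$.
\end{IEEEproof}

\section{Query reduction for noisy circuits}
\label{sec:window}
In this section $0<\eps\le1/2$ is arbitrary. We set
$$h=\left\lceil\log_k(8k^34^k/\eps)\right\rceil,\qquad N=k^{2h},\qquad c_0=\frac{2^{-k-2}}{k},\qquad c_1=\frac{c_0}{2(k+10)} .$$

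A \emph{window} is a circuit with levels $0,\dots,2h$ and any number of outputs, all on level $2h$. Level $0$ holds the inputs. Every other node has exactly $k$ slots, each wired to a node on the level just below, with repetitions allowed. Such a node is either an $\eps$-noisy gate or a \emph{relay}. A relay has all its slots wired to one node, and copies that node without noise.

We write the noise of a gate $g$ as $\xi_g=e_gr_g$, added modulo $2$. All the bits $e_g,r_g$ are independent, $e_g=1$ with probability $2\eps$, and $r_g$ is uniform. We call $g$ \emph{scrambled} if $e_g=1$. Viewing noise as occasional randomization in this way is standard.

\subsection{Technical Lemmas}
Fix the inputs of the window, and a randomized decision tree $\cA$ that queries its outputs, none of them twice. The \emph{history} of a query consists of the coins of $\cA$ and the earlier answers. It determines the query and all earlier ones.

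For a query $v$, let $T_v$ be the complete $k$-ary tree with $N$ leaves obtained by unrolling the window below $v$. Its vertices are labeled by nodes of the window. A leaf is \emph{private} if its label occurs at no other leaf of $T_v$ and in no tree of an earlier query. Let $m_v$ be the number of leaves that are not private.

An inner vertex is \emph{private} if there is a private leaf below it. Its label then occurs only once in $T_v$ and in no earlier tree, and is not a relay. We identify a private vertex with its gate. Given the history, the noise of the private gates has its original distribution and is independent of all other noise.

A \emph{parity vertex} computes the parity of all its $k$ slots, or the negation of this parity. Let $P_v$ be the set of private vertices on level $h$ all of whose proper ancestors are parity vertices. Flipping $\xi_g$ for one $g\in P_v$ always flips $v$. We call $v$ \emph{linear} if $|P_v|\ge k^h/2$.

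An edge from a vertex to a child is \emph{pivotal} if, given the actual values in the other slots, flipping this slot changes the function computed at the vertex. Let $n_v$ be the number of leaves whose path from the root has an edge that is not pivotal.

\begin{myfact}
\label{fact:ordinary}
If $v$ is not linear, then $m_v+\E[n_v\mid\text{history}]\ge c_0N/2$.
\end{myfact}
\begin{IEEEproof}
Condition on the history. Let $g$ be a vertex above level $h$ that is not a parity vertex. Choose a uniform leaf below $g$. Let $\pi$ be the probability, over the leaf and the noise, that the leaf is not private or that the path from $g$ to it has a non-pivotal edge. We first show that $\pi\ge c_0$. Since $c_0\le1/(4k)$, we may assume $\pi\le1/(4k)$.

Define $\pi_i$ in the same way for the $i$-th child of $g$, so that $\sum_i\pi_i\le k\pi\le1/4$. Let $Q_i$ be the set of private level-1 vertices in the subtree of that child. It contains at least half of the level-1 vertices of the subtree, so $|Q_i|\ge k^{h-1}/2$. Choose $g_i\in Q_i$ uniformly and independently. With probability at least $1-2\sum_i\pi_i\ge1/2$, for every $i$ the path from the $i$-th child to $g_i$ has only pivotal edges.

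As $g$ is not a parity vertex, there is a vector $w\in\{0,1\}^k$ of slot values at which some slot is not pivotal. Choose a uniform set $S\subseteq\{1,\dots,k\}$, and flip $\xi_{g_i}$ for all $i\in S$. Each $g_i$ occurs only once in $T_v$. So if all $k$ paths are pivotal, exactly the slots of $g$ in $S$ are flipped. With the modified noise, $g$ therefore sees $w$ with probability at least $2^{-k-1}$.

The modification hardly changes the distribution of the noise. Take $M$ independent bits with mean $\eps$, and flip a uniformly chosen one. The resulting likelihood ratio is the average of $M$ independent variables with mean $1$ and variance $(1-2\eps)^2/(\eps(1-\eps))\le1/\eps$. So the total variation distance is at most $1/(2\sqrt{\eps M})$. For $M=|Q_i|$ this is at most $2^{-k-2}/k$, by the choice of $h$.

Summing over $i$, we find that with the original noise $g$ sees $w$ with probability at least $2^{-k-2}$. When it does, the first edge towards a uniform leaf is non-pivotal with probability at least $1/k$. Hence $\pi\ge c_0$.

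Since $v$ is not linear, more than half of the leaves have a level-$h$ ancestor outside $P_v$. Each of these leaves has a non-parity ancestor above level $h$, or else is not private. Group the leaves of the first kind by their highest non-parity ancestor, and apply $\pi\ge c_0$ to each group.
\end{IEEEproof}

Now let $v$ be linear. At any moment of the run, a \emph{mask} of $v$ is a scrambled gate in $P_v$ that occurs in no tree of a later query made so far. We call $v$ \emph{crowded} if, at the end of the run, more than half of $P_v$ occurs in trees of later queries.

\begin{myfact}
\label{fact:linear}
Let $v$ be linear. Given its history, with probability at least $1/2$ it is crowded or has a mask at the end of the run.
\end{myfact}
\begin{IEEEproof}
Fix also all the noise outside $P_v$. For $z\in\{0,1\}$, consider the run in which $\cA$ receives the answer $z$ for $v$, and true answers afterwards. This run depends on $(e_g,r_g)$, for $g\in P_v$, only once $g$ has occurred in a later tree. Given the run, the gates of $P_v$ that never occur are thus still scrambled independently with probability $2\eps$. The probability that there are at least $|P_v|/2$ of them and that none is scrambled is at most $(1-2\eps)^{k^h/4}\le e^{-\eps k^h/2}\le1/4$. The true run is one of these two runs.
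\end{IEEEproof}

The main lemma for circuits says that a query to a window costs a constant fraction less than $N$ queries to its inputs. It uses evaluation in random order, as in \cite{Sn,SW}.

\begin{mylemma}
\label{lem:window}
For every randomized decision tree $\cA$ on the outputs of a window, there is a randomized decision tree $\cA'$ on its inputs such that the following holds for each setting of the inputs.
\begin{enumerate}
\item The result of $\cA'$ has the same distribution as the result of $\cA$ on the noisy outputs.
\item The expected number of queries of $\cA'$ is at most $(1-c_1)N$ times that of $\cA$.
\end{enumerate}
\end{mylemma}
\begin{IEEEproof}
\textbf{The simulation.} The tree $\cA'$ draws all bits $e_g$ at the start. It draws a bit $r_g$ only when it needs it, and it remembers all bits drawn and all inputs read. It runs $\cA$ and keeps a list of \emph{pending} linear queries, each with a recorded answer. When $\cA$ asks for $v$, it does the following.
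\begin{enumerate}
\item It \emph{settles} each pending query $u$ that has no mask left once $T_v$ is taken into account. To do so, it picks a gate $g$ that was a mask of $u$ just before, reads all leaves of $T_u$, and draws the missing bits of $T_u$ other than $r_g$. It then sets $r_g$ so that $u$ has its recorded answer, and removes $u$ from the list.
\item If $v$ is linear and has a mask, it answers with a fair coin and adds $v$ to the list. If $v$ is linear and has no mask, it evaluates all of $T_v$.
\item If $v$ is not linear, it evaluates $T_v$ recursively. At each vertex it chooses a uniform child to be the last, and evaluates the others. It evaluates the last child only if the edge to it is pivotal.
\end{enumerate}

We check by induction that these draws have the correct conditional distributions. A mask of a pending query occurs in no other tree so far, so its bit has not been drawn. Choose one mask for each pending query. In the true process, the recorded answer of a pending query determines the bit of its chosen mask as a function of the other bits, and this function involves no other chosen mask. So, given everything drawn and answered, all undrawn bits other than those of the chosen masks are independent and uniform.

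Step 1 is correct by this statement, applied with masks from before the query $v$. Steps 2 and 3 are correct by the same statement, applied with the surviving masks, none of which occurs in $T_v$. In particular, if $v$ has a mask, then the bit of that mask makes the answer uniform. This proves the first claim. It also lets us couple $\cA'$ with a true run, so that the answers agree and the bits drawn are the true ones. We count queries in this coupling.

\textbf{The cost.} Let $\sigma_v$ be the number of leaves of $T_v$ that are visited neither when $v$ is answered nor when it is settled. With sums over all queries of $\cA$, put
$$\Sigma=\E\sum_v\sigma_v,\qquad\Omega=\E\sum_vm_v .$$
Let $Q$ and $Q'$ be the expected numbers of queries of $\cA$ and $\cA'$. Clearly $Q'\le NQ-\Sigma$. Next, each non-private leaf of $T_v$ has a label that is old or is repeated in $T_v$. So $T_v$ contains at most $N-m_v/2$ inputs that occur in no earlier tree, and $Q'\le NQ-\Omega/2$. Together these give
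\begin{equation}
\label{eq:saving}
(k+10)(NQ-Q')\ge k\Sigma+5\Omega .
\end{equation}

Suppose that $v$ is not linear. A leaf below a non-pivotal edge is skipped whenever that edge is chosen last, which has probability $1/k$. By Fact \ref{fact:ordinary},
$$\E[\,m_v+k\sigma_v\mid\text{history}\,]\ge c_0N/2 .$$
Suppose that $v$ is linear. If it has a mask at the end, it was never settled and $\sigma_v=N$. By Fact \ref{fact:linear},
$$\E[\,\sigma_v+N\cdot\mathbf 1\{v\text{ is crowded}\}\mid\text{history}\,]\ge N/2 .$$

It remains to bound the number of crowded queries. If $v$ is crowded, then more than $k^h/4$ gates of $P_v$ reappear as level-$h$ vertices of later trees. Each such vertex has $k^h$ leaves below it, none of them private. The sets $P_v$ of different queries are disjoint, so no leaf is counted twice. Hence the number of crowded queries is at most $4\sum_vm_v/N$.

Summing the last two displays over all queries now gives $k\Sigma+5\Omega\ge c_0NQ/2$. With (\ref{eq:saving}) we get $Q'\le(1-c_1)NQ$.
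\end{IEEEproof}

\section{Proof of Theorem \ref{the:circuits}}
\label{sec:proof2}
\begin{IEEEproof}
Take an $\eps$-noisy circuit of depth $D$ that computes $f$ with bias $\Delta$. We first arrange it in levels. Delete the gates with no path to the output, and give any gate without inputs a constant input that it ignores. Place each gate on the level equal to the length of the longest path from an input to it. Subdivide longer wires by relays. Fill each unused slot of a gate with a duplicate of a used one, which the gate ignores. Finally, add relays above the output, so that the circuit is a stack of $\lceil D/(2h)\rceil$ windows. None of this changes the distribution of the output.

Start with the decision tree that queries the output once, and apply Lemma \ref{lem:window} to each window, from the top down. The inputs of a window are independent of its noise and of the coins of the decision tree, so we may average the lemma over these inputs. We obtain a randomized decision tree on the variables whose result is distributed exactly like the output of the circuit. On every input, its expected number of queries is at most
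\begin{equation}
\label{eq:queries}
\big((1-c_1)k^{2h}\big)^{D/(2h)+1}.
\end{equation}

Let $x$ be an input at which $f$ is sensitive to $s$ variables. Flipping any one of them changes the probability of output $1$ by at least $\Delta$. So on input $x$ the tree queries each of them with probability at least $\Delta$, and (\ref{eq:queries}) is at least $\Delta s$. If $\Delta s<1$, then (\ref{eq:circ}) is negative and there is nothing to prove. Otherwise we take logarithms, use $\ln(1-c_1)\le-c_1$, and obtain
$$D+2h\ge\left(1+\frac{c_1}{2h\ln k}\right)\log_k(\Delta s).$$
Since $h=O_k(\ln(1/\eps))$ for $\eps\le1/2$, this proves (\ref{eq:circ}).

Applied to parity, (\ref{eq:circ}) gives $\rho(\eps)\ge1+c_k/\ln(1/\eps)$. Together with $\rho\le\rho^F$ and (\ref{eq:upper}), this proves the last statement of the theorem.
\end{IEEEproof}

\section{Discussion}
\label{sec:discussion}
We have determined the order of the depth overhead for circuits with gates of any fixed fan-in, and its leading constant for parity formulas. Our constructions use only that gates fail independently with probability \emph{at most} $\eps$. Both theorems therefore also hold when the circuit must work for all such failure probabilities.

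Two constants remain open. For circuits, our $c_k$ is exponentially small in $k$, and we do not know whether fan-out can improve on $2\ln b$. For formulas with $k\ge4$, the constant for the worst function lies between $2\ln3$ and $2\ln k$. The difficulty is that, for functions other than parity, we cannot fill the unused inputs of a restoring gate.

\subsection{Choice of potential function}
The form of $W$ comes from three requirements. (1) A parity gate roughly adds the errors of its inputs. Taking $q$ to be a power of the variance turns this into a fixed factor $k^{-2\alpha}$, and Fact \ref{fact:bessel} extends it to every gate. (2) The exponent $\alpha$ should be as large as error correction allows. Three wires with error $\sqrt\eps$ each have weighted bias about $\beta$, and their majority has about $\beta^2$. This forces $\beta\le3$. For $k=2$, the AND of two such wires has weighted bias about $\beta^{3/2}$, which forces $\beta\le4$. Proposition \ref{prop:split} shows that no other gate imposes a stronger condition. (3) The exponent $\gamma$ is small, so that a wire that responds to a variable only partly is charged almost as much as one that flips. Its exact value does not matter, as long as it stays fixed while $\alpha$ tends to $0$.

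\end{document}
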